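\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
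\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[The exact list of Brauer groups of CM K3 surfaces]{Complex multiplication and the exact list of Brauer groups of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Valloni gave an algorithm which, from a number field $K$ and a CM field $E$, produces a finite list containing $\Br(\Xb)^{G_K}$ for every K3 surface $X/K$ with CM by the maximal order of $E$. We give an algorithm whose only input is $K$, or just its degree, and whose output is exactly the set of groups $\Br(\Xb)^{G_K}$ that occur, together with their subgroups $\Br(X)/\Br_1(X)$, as $X$ runs over all K3 surfaces with CM by any order. Termination follows from a recent theorem of Demeio on homogeneous spaces. For maximal orders in most CM fields of degree at most $10$, and $K$ containing the Hilbert class field, we give the list in closed form.
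\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The torsion groups of CM elliptic curves over number fields of a given degree can be listed by an algorithm, and every group in the list occurs \cite{CCRS}. For K3 surfaces the role of torsion points is played by Brauer classes, and the purpose of this paper is to prove the corresponding statement.

\begin{defi}
A complex projective K3 surface $X$ with transcendental lattice $T(X)$ has CM if $E=\End_{\mathrm{Hdg}}(T(X)_\Q)$ is a CM field and $\dim_E T(X)_\Q=1$. It is \emph{principal} if the order $\Oo(X)=\End_{\mathrm{Hdg}}(T(X))$ equals $\Oo_E$.
\end{defi}

The action on the $2$-form embeds $E$ in $\C$. We always identify $E$ with its image, the \emph{reflex field} of $X$. One has $[E:\Q]\le 20$.

\subsection{Brauer groups of CM K3 surfaces}
For a K3 surface $X$ over a number field $K$ there is a homomorphism of finite groups
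$$b_X\colon \Br(X)/\Br_0(X)\longrightarrow \Br(\Xb)^{G_K},$$
where $\Br_0(X)$ is the image of $\Br(K)$. Its kernel is the algebraic part $\Br_1(X)/\Br_0(X)$, and its image is the transcendental Brauer group $\Br(X)/\Br_1(X)$.

Orr and Skorobogatov \cite{OS} proved that in the CM case these groups are bounded, ineffectively, in terms of $[K:\Q]$. Valloni \cite{V1} attached to each ideal $I\subset\Oo_E$ an abelian extension $F_I/E$, and showed that a principal surface over $K\supset E$ has $\Br(\Xb)^{G_K}\cong\Oo_E/I$ with $F_I\subset K$. This yields his main theorem: given $E$ and $K$, one can compute a finite list which \emph{contains} $\Br(\Xb)^{G_K}$ for all principal $X/K$ with CM by $E$. Explicit upper bounds were later found by Balestrieri, Johnson and Newton \cite{BJN} in Picard rank $20$, and by Monnet \cite{Mo} for principal surfaces. Exact answers are known for particular families, such as diagonal quartics \cite{GS}. The general results just quoted do not say which of the permitted groups occur.

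\subsection{Our results}
We remove the hypothesis on the order, remove $E$ from the input, and replace the inclusion by an equality.

\begin{thm}\label{main}
There is an algorithm that, given a number field $K$, returns exactly the finite set of isomorphism classes of pairs
$$\Br(X)/\Br_1(X)\ \subset\ \Br(\Xb)^{G_K},$$
where $X$ runs over all K3 surfaces over $K$ with CM. There is also an algorithm that, given $d\geq 1$, returns the union of these sets over all number fields of degree $d$. In both cases one may restrict to surfaces with a prescribed CM field or a prescribed order.
\end{thm}

The field $K$ need not contain the reflex field; for instance $K=\Q$ is allowed. The algorithm also lists the Hodge structures of exactly those complex CM K3 surfaces that have a model over $K$. For the whole group $\Br(X)/\Br_0(X)$ we obtain the same result with one exception.

\begin{thm}\label{full}
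Theorem \ref{main} holds for the isomorphism classes of the homomorphisms $b_X$, when $X$ runs over the CM K3 surfaces for which the alternating group $A_6$ is not a composition factor of the image of $G_K$ in $\mathrm{O}(\NS(\Xb))$. This condition is automatic unless $\Xb$ has Picard rank $20$.
\end{thm}

We have not been able to remove the exception (see Remark \ref{gap}), and we give no bound for the running time. In many cases, however, the list can be written down directly. Let $F\subset E$ be the maximal totally real subfield, and let $\mu_I$ be the group of roots of unity of $E$ that are congruent to $1$ modulo $I$.

\begin{thm}\label{closed}
Let $E\subset\C$ be a CM field of degree at most $10$. If the degree is $4$ or $8$, assume that $\sqrt{-1}\notin E$ and that some finite prime ramifies in $E/F$. Let $K$ be a number field containing the Hilbert class field of $E$, and let $I\subset\Oo_E$ be a non-zero ideal. The following are equivalent.
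\begin{enumerate}
\item There is a principal K3 surface $X/K$ with reflex field $E$ such that $\Br(\Xb)^{G_K}\cong\Oo_E/I$ as $\Oo_E$-modules.
\item $F_I\subset K$, and no non-zero ideal $J\subsetneq I$ satisfies both $F_J\subset K$ and $\mu_J=\mu_I$.
\end{enumerate}
\end{thm}

For example, when $K=E=\Q(i)$ the list in \cite{V1} has thirteen members. Exactly five of them occur, namely
\begin{equation}\label{gauss1}
\Z/2,\quad (\Z/2)^2,\quad (\Z/4)^2,\quad \Z/2\times(\Z/3)^2,\quad \Z/2\times(\Z/5)^2.
\end{equation}
The non-maximal orders of $\Q(i)$ contribute exactly five further groups, none of which is among the thirteen:
\begin{equation}\label{gauss2}
\Z/4,\quad \Z/16,\quad \Z/2\times\Z/8,\quad \Z/18,\quad \Z/50.
\end{equation}

\subsection{Strategy of the proof}
In Section \ref{sbound} we compute a finite list of polarized complex surfaces that accounts for all CM K3 surfaces over fields of degree $d$. This is an effective form of the finiteness theorem of \cite{OS}. In Section \ref{smodels} we describe the models of each of them as the solutions of a computable finite embedding problem. Over fields containing $E$, descriptions of the models are due to Taelman \cite{Ta} and Valloni \cite{V2}; over other fields we use Tate's form of the main theorem of complex multiplication, recalled in Section \ref{state}.

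It remains to decide whether these embedding problems have solutions with a prescribed image. Their kernels are finite groups of automorphisms of K3 surfaces. When the kernel is solvable, we search simultaneously for a solution and for a Brauer--Manin obstruction (Section \ref{ssolv}). One of the two searches succeeds by the main theorem of Demeio's preprint \cite{De}. This is our only use of \cite{De}: it is needed for the termination of the algorithms, but neither for the correctness of their output nor for Theorem \ref{closed}. By Mukai's classification, the non-solvable kernels come from four perfect groups, which we treat in Section \ref{snonsolv}. The theorems are proved in Section \ref{sapp}.

\subsection*{Notation}
\begin{itemize}
\item Number fields are subfields of $\Qb\subset\C$, and $G_K=\Gal(\Qb/K)$. Complex conjugation is denoted by $c$ or by a bar. Homomorphisms from Galois groups are continuous.
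\item $D_K$ is the absolute value of the discriminant of $K$, $\D_K$ its different, $h_K$ its class number and $\kappa_K$ the residue of its zeta function at $1$.
\item For a CM field $E$, the map $\art\colon\A_{E,f}^\times\to G_E^{ab}$ is the inverse of the classical reciprocity map, $\U=\{u\in\widehat{\Oo}_E^\times: u\bar u=1\}$, and $\U(I)=\{u\in\U:u\equiv1 \bmod I\}$. The group $\mu=E^\times\cap\U$ consists of the roots of unity of $E$. The field $F_I$ corresponds to the group of id\`eles $s$ with $\bar s/s\in E^\times\U(I)$.
\item For a lattice $M$ we write $M^\vee$ for its dual and $\widehat M=M\otimes\widehat\Z$. A \emph{root} is a vector of square $-2$.
\end{itemize}
We use freely that units, ray class groups, ray class fields and their Artin maps can be computed \cite{Co}. We also use that the integral lattices of given rank and non-zero discriminant can be listed, possibly with repetitions, by Hermite reduction.

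\section{K3 surfaces with CM and their Brauer groups}\label{sprel}
We refer to \cite{Hu} and \cite{V1} for the following facts. A K3 surface $X$ with CM has a model over $\Qb$, unique up to isomorphism. Put
$$H=\Hh^2_B(X,\Z(1)),\qquad N=\NS(X),\qquad T=T(X),\qquad \Delta=T^\vee/T\cong N^\vee/N.$$
A pair of isometries of $\widehat T$ and $\widehat N$ extends to $\widehat H$ if and only if they agree on $\Delta$. After choosing an $E$-basis we have $T_\Q=E$, with pairing $\tr_{E/\Q}(\alpha x\bar y)$, where $\alpha\in F^\times$ is positive at the given real place of $F$ and negative at the others.

The Weyl group, generated by the reflections in the roots of $N$, acts trivially on $\Delta$ and simply transitively on the chambers of the positive cone. One chamber is the ample cone. By the Torelli theorem and the surjectivity of the period map, the groupoid of complex K3 surfaces with an ample class is equivalent to the groupoid of pairs $(H,h)$. Here $H$ is an even unimodular lattice of signature $(3,19)$ with a Hodge structure of K3 type, and $h$ is a Hodge class with $h^2>0$ that is orthogonal to no Hodge class of square $-2$.

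For $\sigma\in G_\Q$, transport of structure in \'etale cohomology gives an isometry $\sigma_*\colon\widehat H(X)\to\widehat H(\sigma X)$, which preserves N\'eron--Severi groups and ample classes. If $X$ comes from a surface over $K$, these maps define the action of $G_K$, and $\Br(\Xb)=T^\vee\otimes\Q/\Z$ as a Galois module.

\begin{prop}[{Gvirtz--Skorobogatov \cite[\S1.1]{GS}}]\label{GS}
Let $X$ be a K3 surface over a number field $K$, and let $m$ kill $\Br(\Xb)^{G_K}$. Put $T_m=m^{-1}T^\vee/T$, and let $G$ be a finite quotient of $G_K$ through which it acts on $N$ and $T_m$. Then $\Br(\Xb)^{G_K}=(T_m/\Delta)^G$, and $b_X$ is the natural map
$$\mathbb{H}^1(G,[N^\vee\to T_m])\longrightarrow (T_m/\Delta)^G.$$
Its image is the kernel of the composition of connecting maps
\begin{equation}\label{conn}
(T_m/\Delta)^G\longrightarrow \Hh^1(G,\Delta)\longrightarrow \Hh^2(G,N).
\end{equation}
\end{prop}

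In \cite{GS} this is stated for the smallest possible $G$. The proof applies to any $G$, because inflation is bijective on $\Hh^1(-,N)$ and injective on $\Hh^2(-,N)$.

\section{The main theorem of complex multiplication (after Tate)}\label{state}
The result of this section is a formal consequence of theorems of Tate and Deligne. Let $E\subset\C$ be a CM field and $\sigma\in G_\Q$. Then $\sigma^{-1}c\sigma c$ fixes $E$.

\begin{thm}\label{tate}
There is a unique class $f(\sigma)\in\A_{E,f}^\times/E^\times$ such that
$$\art(f(\sigma))=\sigma^{-1}c\sigma c\qquad\text{and}\qquad f(\sigma)\overline{f(\sigma)}=1.$$
Let $X/\Qb$ be a K3 surface with reflex field $E$, and let $E$ act on $\widehat T(\sigma X)_\Q$ by transport along $\sigma_*$. Then $a\in E$ acts as a Hodge endomorphism of $T(\sigma X)_\Q$, with eigenvalue $\sigma(a)$ on the $2$-form. For every id\`ele $f$ representing $f(\sigma)$ there is an $E$-linear isomorphism $\eta\colon T(X)_\Q\to T(\sigma X)_\Q$ such that $\sigma_*=\eta\circ f$ on $\widehat T(X)_\Q$.
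\end{thm}

\begin{proof}
We recall the statement for abelian varieties \cite[\S4]{Mi}. Extend each embedding $\varphi\colon E\to\C$ to $w_\varphi\in G_\Q$, in such a way that $w_{\mathrm{id}}=1$ and $w_{c\varphi}=cw_\varphi$. For a CM type $\Phi$ there is a unique $f_\Phi(\sigma)\in\A^\times_{E,f}/E^\times$ with
$$\art(f_\Phi(\sigma))=\prod_{\varphi\in\Phi}w_{\sigma\varphi}^{-1}\sigma w_\varphi,\qquad f_\Phi(\sigma)\overline{f_\Phi(\sigma)}=\chi_{\mathrm{cyc}}(\sigma).$$
If $A$ has type $\Phi$, then $\sigma A$ has type $\sigma\Phi$, and in $E$-bases of rational homology $\sigma_*$ is multiplication by a representative of $f_\Phi(\sigma)$. The uniqueness of $f_\Phi(\sigma)$ implies that of $f(\sigma)$.

Choose $\Phi$ containing $\mathrm{id}$, and let $\Phi'$ be obtained from it by replacing $\mathrm{id}$ with $c$. If $A,A'$ have these types, then
$$T(X)_\Q\cong\Hom_E(\Hh_1(A,\Q),\Hh_1(A',\Q))$$
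as Hodge structures with $E$-action. The motive of $X$ for absolute Hodge cycles is abelian, and the Betti realization is fully faithful on abelian motives \cite[6.25, 6.26]{DM}. The isomorphism can therefore be conjugated by $\sigma$, compatibly with $\sigma_*$. This proves the assertions on $X$ for the class $f_{\Phi'}(\sigma)/f_\Phi(\sigma)$. The product of this class with its conjugate is $1$. Writing $w=w_{\sigma|_E}$, its image under $\art$ is
$$(w^{-1}c\sigma c)(w^{-1}\sigma)^{-1}.$$
Since $w=\sigma u$ with $u\in G_E$, this equals $\sigma^{-1}c\sigma c$ in $G_E^{ab}$.
\end{proof}

If $\sigma\in G_E$ has image $\art(s)$, then $f(\sigma)$ is the class of $\bar s/s$. Up to normalization we recover the theorem of Rizov \cite{Ri}.

\begin{cor}\label{rizov}
Let $X/K$ have CM with reflex field $E\subset K$. Then $G_K$ acts on $\widehat T$ through a homomorphism $\rho\colon G_K\to\U$, and $\rho(\sigma)\in E^\times\cdot\bar s/s$ whenever $\sigma$ has image $\art(s)$.
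\end{cor}

\begin{proof}
The transported action of $E$ is the original one, since both have the same eigenvalues on the $2$-form. So $\eta\in E^\times$. An id\`ele that acts as an isometry of $\widehat T$ lies in $\U$.
\end{proof}

\section{CM K3 surfaces over fields of bounded degree}\label{sbound}
In this section we prove the following statement.

\begin{prop}\label{list}
Given $d$, one can compute an integer $m\geq1$ and a finite list of polarized CM K3 surfaces, presented as pairs $(H,h)$, such that for every CM K3 surface $X$ over a number field $K$ of degree $d$:
\begin{enumerate}
\item $m$ kills $\Oo_E/\Oo(X)$, $\Delta$ and $\Br(\Xb)^{G_K}$;
\item there is a $G_K$-invariant ample class $h$ such that $(\Xb,h)$ is in the list.
\end{enumerate}
\end{prop}

The image of $G_K$ in $\mathrm{O}(N)$ has order at most $c_0=|\GL_{20}(\F_3)|$. Hence there is a field $K'\supset KE$, of degree at most $d'=20c_0d$, such that $G_{K'}$ acts trivially on $N$, and so on $\Delta$. Let $\rho\colon G_{K'}\to\U$ be as in Corollary \ref{rizov}.

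\begin{lemma}\label{fields}
The discriminant $D_E$ is effectively bounded in terms of $d$.
\end{lemma}

\begin{proof}
All implied constants are effective and depend at most on $\varepsilon>0$. Let $g=[F:\Q]$, and let $t$ be the number of finite primes ramified in $E/F$. If $\sigma\in G_{K'}$ has image $\art(s)$, then $\bar s/s\in E^\times\U$, so the ideal class of $s$ is fixed by $c$. Thus $[\Cl(E):\Cl(E)^c]\le d'$. The ambiguous class number formula gives $|\Cl(E)^c|\le 2^{t+g-1}h_F$, and so
\begin{equation}\label{hminus}
h_E/h_F\ll 2^td'.
\end{equation}
We have $2^t\ll D_E^\varepsilon$ and $\kappa_F\ll D_E^\varepsilon$. The analytic class number formula and the inequality $D_F^2\le D_E$ give $h_E/h_F\gg D_E^{1/4}\kappa_E/\kappa_F$.

By Stark \cite[Lemmas 3, 4 and 8]{St}, either $\kappa_E\gg1/\log D_E$, or $\kappa_E\gg1-\beta$ for a real zero $\beta$ of the zeta function of a quadratic subfield $k\subset E$. In the first case \eqref{hminus} bounds $D_E$. In the second case the mean value theorem gives $1-\beta\gg\kappa_k/(\log D_E)^2$, and we are done if $k=F$. We are also done if $g\ge3$, because then $\kappa_k\gg D_k^{-1/2}\ge D_E^{-1/6}$. Only biquadratic and quadratic fields $E$ remain.

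Let $E=k_1k_2$ with $k_i$ imaginary quadratic and $D_{k_1}\le D_{k_2}$. Then $h_E/h_F\ge h_{k_1}h_{k_2}/2$. Since $E=Fk_1$, we have $2^t\ll D_{k_1}^\varepsilon$. By Tatuzawa \cite{Tz}, all imaginary quadratic fields $k$ but at most one satisfy $h_k\gg D_k^{1/4}$, so $h_{k_1}h_{k_2}\gg D_{k_1}^{1/4}$. Now \eqref{hminus} bounds $D_{k_1}$, then $t$, then $h_{k_2}$. By Goldfeld, Gross and Zagier \cite{Oe}, the discriminant of an imaginary quadratic field is effectively bounded in terms of its class number. This bounds $D_{k_2}$.

Finally let $E$ be quadratic. It is enough to show that $h_E\le d'$ (compare \cite{Sc2}). Let $\delta$ be a square root of the discriminant of $\Oo(X)$. Since $T$ is an even lattice and an invertible $\Oo(X)$-module, $T^\vee\supset\delta^{-1}T$. Hence $\rho(\sigma)\equiv1\bmod\D_E$ for $\sigma\in G_{K'}$. By Hilbert 90 we may choose the id\`ele $s$ attached to $\sigma$ so that $\rho(\sigma)=\bar s/s$. Then $s$ has equal valuations at conjugate primes. Its valuation at a ramified prime is even, because for a uniformizer $\pi$ the element $\bar\pi-\pi$ generates the local different, so that $\bar\pi/\pi\not\equiv1\bmod\D_E$. Thus the ideal of $s$ is generated by a rational number, and $K'$ contains the Hilbert class field of $E$.
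\end{proof}

From now on we may fix $E\subset\C$.

\begin{lemma}\label{exponent}
One can compute an integer $m$ as in Proposition \ref{list}(1).
\end{lemma}

\begin{proof}
Put $\nu=d'!\,|\mu|$. For $s\in\widehat\Oo_E^\times$, the element $\art(s^{d'!})$ is the image of some $\sigma\in G_{K'}$, and $\rho(\sigma)\in\mu\cdot(\bar s/s)^{d'!}$. Hence $(\bar s/s)^\nu\in\rho(G_{K'})$.

The embeddings of $E$ are independent linear forms on $E\otimes\C$. So the conjugates of $(\bar x/x)^\nu$ are pairwise distinct for $x$ outside a proper Zariski closed subset of the $\Q$-vector space $E$. By a search we can therefore find non-zero $x_1\in\Oo_E$ and $x_2\in1+\Nm(x_1)\Oo_E$ such that both elements $u_i=(\bar x_i/x_i)^\nu$ generate $E$. The elements $(u_i-1)u_i^j$, for $0\le j<[E:\Q]$, form a basis of $E$. Compute $m$ such that
$$m\Oo_E\subset(u_i-1)\Z[u_i]\qquad\text{for } i=1,2.$$
Given a prime $p$, choose $i$ with $p\nmid\Nm(x_i)$. Taking $s$ equal to $x_i$ at $p$ and to $1$ elsewhere, we see that some element of $G_{K'}$ acts on $T\otimes\Z_p$ as $u_i$. Therefore $m\Oo_E$ preserves $T\otimes\Z_p$, and $m$ kills the $G_{K'}$-invariants of $T\otimes\Q_p/\Z_p$ and of $T^\vee\otimes\Q_p/\Z_p$. The first group of invariants contains the $p$-part of $\Delta$, and the second contains that of $\Br(\Xb)^{G_K}$.
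\end{proof}

\begin{lemma}\label{polar}
One can compute $B$, depending only on $d$, such that $X$ has a $G_K$-invariant ample class $h$ with $h^2\le B$.
\end{lemma}

\begin{proof}
Let $N_1=N^{G_K}$ and $N_2=N_1^\perp$. The lattice $N_1$ contains an ample class, so $N_2$ is negative definite without roots. We have $|\Delta|\le m^{20}$ and $[N:N_1\oplus N_2]\le c_0^{20}$. The discriminants of $N_1$ and $N_2$ are thus bounded, and we can list all pairs of hyperbolic lattices $N_1\subset N$ with these properties. For each pair, search for $v\in N_1$ with $v^2>0$ such that the definite lattice $v^\perp\subset N$ has no roots. Such a vector exists, because the root hyperplanes are locally finite in the positive cone and none of them contains $N_1$. Let $B$ be the largest value of $v^2$ found.

Returning to $X$, we may assume that $v$ lies in the positive cone. Its orbit under the Weyl group is stable under $G_K$ and contains exactly one ample class $h$. So $h$ is invariant, and $h^2\le B$.
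\end{proof}

\begin{proof}[Proof of Proposition \ref{list}]
Choose the identification $T_\Q=E$ so that $\fa=\Oo_ET$ belongs to a fixed set of representatives of $\Cl(E)$. Then $m\fa\subset T\subset\fa$, which leaves finitely many subgroups $T$. The lattice $m\fa$ is integral of discriminant at most $m^{60}$, and this discriminant is the norm of the integral ideal $\alpha m^2\fa\bar\fa\D_E$. So we can list the possible ideals $(\alpha)$. Rescaling $T$ by a unit of $F$ changes $\alpha$ by the square of that unit. Hence we can list the possible pairs $(T,\alpha)$.

With $h$ as in Lemma \ref{polar}, the lattice $P=h^\perp\cap N$ is negative definite, has no roots, and has discriminant at most $Bm^{20}$. We list the possibilities for $P$, and then the even unimodular overlattices $H$ of $T\oplus\Z h\oplus P$ in which $T$ and $P$ are primitive. We keep only those for which $m$ kills $\Delta$ and $\Oo_E/\Oo(X)$.
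\end{proof}

\section{Models and their Galois groups}\label{smodels}
Fix a CM K3 surface $X/\Qb$, an ample class $h$ and an integer $n\ge3$. Consider the finite group $\mathcal G=\GL(T/nT)\times\mathrm{O}(N,h)$, where $\mathrm{O}(N,h)$ is the stabilizer of $h$. By the Torelli theorem and Minkowski's lemma, the finite group $\Aut(X,h)$ embeds in $\mathcal G$.

\begin{defi}
Let $\Gamma\subset G_\Q\times\mathcal G$ be the subgroup of pairs $(\sigma,g)$ for which there is an isomorphism $\phi\colon(\sigma X,\sigma_*h)\to(X,h)$ such that $\phi_*\sigma_*$ induces $g$. A homomorphism $r\colon G_K\to\mathcal G$ is \emph{admissible} if its graph lies in $\Gamma$. A subgroup of $\mathcal G$ is \emph{attained over $K$} if it is the image of an admissible homomorphism $G_K\to\mathcal G$.
\end{defi}

The next statement is a finite-level form of the descent arguments in \cite{Ta,V2}.

\begin{prop}\label{descent}
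The admissible homomorphisms $G_K\to\mathcal G$ are exactly the Galois actions coming from models of $X$ over $K$ for which $h$ is invariant.
\end{prop}

\begin{proof}
The action coming from a model is clearly admissible. Conversely, let $r$ be admissible. The isomorphism $\phi_\sigma$ attached to $(\sigma,r(\sigma))$ is unique, because $\Aut(X,h)\subset\mathcal G$. Uniqueness gives $\phi_{\sigma\tau}=\phi_\sigma\circ\sigma(\phi_\tau)$. Choose a model of $X$ over a finite extension $K'/K$ so large that $r(G_{K'})=1$ and that $G_{K'}$ acts trivially on $N$ and $T/nT$. By uniqueness again, $(\phi_\sigma)_{\sigma\in G_{K'}}$ is the descent datum of this model. So $(\phi_\sigma)_{\sigma\in G_K}$ is a continuous descent datum. It is effective since $X$ is projective.
\end{proof}

We now describe $\Gamma$ by id\`eles. Identify $T_\Q$ with $E$. If $\sigma E=E$, then $\sigma$ acts on $\A_{E,f}=\widehat T_\Q$.

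\begin{lemma}\label{explicit}
A pair $(\sigma,(g_T,g_N))$ lies in $\Gamma$ if and only if $\sigma E=E$ and some representative $f$ of $f(\sigma)$ has the following property:
\begin{itemize}
\item[$(*)$] the map $x\mapsto\sigma(fx)$ is an isometry of $\widehat T$ which reduces to $g_T$ and agrees with $g_N$ on $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\sigma_*=\eta\circ f$ as in Theorem \ref{tate}. Comparing eigenvalues on the $2$-forms, we see that an isomorphism of Hodge structures $T(\sigma X)_\Q\to T(X)_\Q$ exists only if $\sigma E=E$. In that case the isomorphisms are the maps $\eta(x)\mapsto\sigma(ex)$ with $e\in E^\times$. If $(\sigma,g)\in\Gamma$, then $\phi_*$ has this form, and $ef$ satisfies $(*)$.

Conversely, assume $(*)$. Define a map $\theta\colon H(\sigma X)_\Q\to H(X)_\Q$ by $\eta(x)\mapsto\sigma(x)$ on the transcendental part and by $g_N\sigma_*^{-1}$ on the algebraic part. It respects Hodge structures and polarizations. By $(*)$, the map $\theta\sigma_*$ is an isometry of $\widehat H$, so $\theta$ is an integral isometry. The Torelli theorem provides $\phi$.
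\end{proof}

\begin{prop}\label{compute}
Suppose that $m$ kills $\Delta$ and $\Oo_E/\Oo(X)$ and divides $n$. From $(H,h)$ one can compute a finite Galois extension $L/\Q$ and a subgroup $\overline\Gamma\subset\Gal(L/\Q)\times\mathcal G$ whose inverse image is $\Gamma$.
\end{prop}

\begin{proof}
Elements of $\U(mn)$ preserve $\widehat T$ and act trivially on $T/nT$ and $\Delta$. So $(*)$ depends only on $f$ modulo $\U(mn)$.

By Chevalley \cite{Ch}, every subgroup of finite index of $\Oo_F^\times$ contains a congruence subgroup. We can therefore find, by a search, a multiple $q$ of $mn$ such that every unit of $F$ congruent to $1$ modulo $q$ is the square of a unit congruent to $1$ modulo $mn$. Let $E_q$ be the ray class field of $E$ modulo $q$, and let $L$ be its Galois closure over $\Q$.

Suppose that $f$ satisfies $(*)$ and that
\begin{equation}\label{ray}
\art(f)=\sigma^{-1}c\sigma c\quad\text{on }E_q.
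\end{equation}
By $(*)$, we have $f\bar f=\alpha/\sigma^{-1}(\alpha)\in F^\times$. By \eqref{ray}, we can write $f=f_0v$ with $f_0$ a representative of $f(\sigma)$ and $v\in\widehat\Oo_E^\times$ congruent to $1$ modulo $q$. Then $v\bar v$ is a unit of $F$ congruent to $1$ modulo $q$, so $v\bar v=\epsilon^2$ with $\epsilon\equiv1\bmod mn$. Hence $v/\epsilon\in\U(mn)$, and the representative $\epsilon f_0$ satisfies $(*)$. In Lemma \ref{explicit} we may thus replace the condition that $f$ represents $f(\sigma)$ by \eqref{ray}.

The resulting criterion depends only on $\sigma|_L$. Property $(*)$ prescribes $f\bar f$ as above. It also prescribes the ideal of $f$, which must be $\sigma^{-1}(\fa)\fa^{-1}$ with $\fa=\Oo_ET$. The id\`eles with these two invariants form finitely many classes modulo $\U(q)$, which can be listed by solving norm equations at finitely many places. We test $(*)$ and \eqref{ray} on each class.
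\end{proof}

\section{Embedding problems with solvable kernel}\label{ssolv}
Let $L/M$ be a Galois extension of number fields, and let $\pi\colon\Pi\to\Gal(L/M)$ be a surjection of finite groups with kernel $A$. A \emph{solution} over a field $k\supset M$ is a homomorphism $G_k\to\Pi$ lifting $G_k\to\Gal(L/M)$. It is \emph{proper} if it is surjective.

\begin{prop}\label{decide}
There is an algorithm that, given $\pi$ with $A$ solvable and an integer $e\geq1$, decides whether there is a proper solution over some extension $K/M$ of degree $e$.
\end{prop}

The idea of searching for an obstruction alongside a solution is well known \cite{Po}, and the passage to extensions of degree $e$ follows Liang \cite{Li}. We need two results.

\begin{thm}[{Demeio \cite[Theorem 1.1]{De}}]\label{demeio}
Let $Y$ be a homogeneous space of $\SL_r$ over a number field $K$, with finite solvable geometric stabilizers, and let $Y^c$ be a smooth compactification. Then $Y(K)$ is dense in the set of points of $\prod_wY(K_w)$ orthogonal to $\Br(Y^c)$.
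\end{thm}

\begin{prop}[{\cite[Proposition 3.1.1]{Li}}]\label{liang}
Let $Z$ be a smooth proper rationally connected variety over a number field $M$. There is a finite extension $L'/M$ such that $\Br(Z)/\Br(M)\to\Br(Z_K)/\Br(K)$ is an isomorphism of finite groups for every finite $K/M$ linearly disjoint from $L'$.
\end{prop}

\subsection{Obstructions as finite data}
Choose an integer $\ell\geq1$ and a finite Galois extension $L_1/M$ containing $L$ and the roots of unity of order $\ell|A|$. Put $\Pi_1=\Pi\times_{\Gal(L/M)}\Gal(L_1/M)$, and let $\chi\colon\Pi_1\to(\Z/\ell|A|)^\times$ be the cyclotomic character. Let $\Sigma$ be the set of places of $M$ that are infinite, divide $\ell|A|$ or ramify in $L_1$. A solution over $k$ can be regarded as a homomorphism $s\colon G_k\to\Pi_1$.

A class $\beta\in\Hh^2(\Pi_1,\boldsymbol\mu_\ell)$ defines an extension $\Pi_\beta$ of $\Pi_1$ by the group $\boldsymbol\mu_\ell$ of $\ell$-th roots of unity. The class $s^*\beta\in\Br(k)[\ell]$ vanishes if and only if $s$ lifts to $\Pi_\beta$. We call $\beta$ \emph{unramified} if every pair $(x,y)\in\Pi_1\times A$ with $xyx^{-1}=y^{\chi(x)}$ lifts to a pair in $\Pi_\beta$ satisfying the same relation. This is a finite condition; for related criteria see \cite{LA}.

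\begin{lemma}\label{unram}
If $\beta$ is unramified, then $s^*\beta=0$ for every solution $s$ over a finite extension $k$ of $M_v$ with $v\notin\Sigma$. Conversely, if for almost all $v$ one has $s^*\beta=0$ for all solutions over $M_v$, then $\beta$ is unramified.
\end{lemma}

\begin{proof}
Let $q$ be the order of the residue field of $k$. A solution over $k$, and any lift of it to $\Pi_\beta$, maps inertia into a group of order dividing $\ell|A|$, and is therefore tame. So it amounts to a pair $(x,y)$ with $xyx^{-1}=y^q$, where $x$ lies over the Frobenius element and $y$ over the identity of $\Gal(L_1/M)$. Since $q\equiv\chi(x)\bmod \ell|A|$, the first assertion follows. By Chebotarev's theorem every pair in the definition comes from a solution over $M_v$ for infinitely many $v$. This gives the second assertion.
\end{proof}

A \emph{test} consists of $\ell$, $L_1$ and finitely many unramified classes $\beta_i$. The test is \emph{passed} if for each $v\in\Sigma$ there are an \'etale $M_v$-algebra $\prod_jk_{v,j}$ of degree $e$ and solutions $s_{v,j}$ over the fields $k_{v,j}$, such that
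\begin{equation}\label{pass}
\sum_{v\in\Sigma}\sum_j\inv_{k_{v,j}}(s_{v,j}^*\beta_i)=0\qquad\text{for all }i.
\end{equation}
Tests can be enumerated. One can decide whether a given test is passed: a local field has finitely many extensions of bounded degree, these can be listed, and the local invariant of an explicit cocycle can be computed \cite{Fi}.

\subsection{Proof of Proposition \ref{decide}}
We search in parallel for a proper solution over an extension of degree $e$ and for a test that is not passed. If there is a solution over such an extension, its localizations pass every test, by Lemma \ref{unram} and the reciprocity law. So the two searches cannot both succeed. It remains to construct a proper solution, assuming that every test is passed.

Embed $\Pi$ in $\SL_r(M)$. Let it act on $\SL_r\times\Spec L$ by right translation and through $\pi$, and let $Y$ be the quotient. This is a homogeneous space of $\SL_r$ over $M$ with geometric stabilizer $A$. The fibre of the quotient map over $y\in Y(k)$ defines a solution $s_y$ over $k$, up to conjugation by $A$. Every solution arises in this way, since $\Hh^1(k,\SL_r)$ is trivial, and over a local field the class of $s_y$ is locally constant in $y$ (see \cite[\S9]{PS}).

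The variety $\SL_{r,\Qb}$ has only constant units, and has trivial Picard and Brauer groups \cite{Iv}. The Hochschild--Serre spectral sequence for $\SL_{r,\Qb}\to Y$ therefore gives
$$\Br(Y)=\Hh^2\big(\Pi\times_{\Gal(L/M)}G_M,\ \Qb^\times\big).$$
Choose finitely many $b_i\in\Br(Y^c)$ that generate this group modulo constants. By the Kummer sequence, for suitable $\ell$ and $L_1$ they come from classes $\beta_i\in\Hh^2(\Pi_1,\boldsymbol\mu_\ell)$, and $b_i(y)=s_y^*\beta_i$. As $Y^c$ is proper, $b_i$ vanishes on $Y(M_v)$ for almost all $v$. So the $\beta_i$ are unramified by Lemma \ref{unram}, and form a test. Take local data satisfying \eqref{pass}.

Let $L'\supset L$ be as in Proposition \ref{liang} for $Y^c$. By weak approximation and Krasner's lemma, there is a monic polynomial of degree $e$ over $M$ which defines the algebra $\prod_jk_{v,j}$ at each $v\in\Sigma$, and which is Eisenstein at some further place unramified in $L'$. It defines a field $K$ linearly disjoint from $L'$. At the places of $K$ above $\Sigma$ take the solutions $s_{v,j}$. At every other place take an unramified solution, obtained by lifting the Frobenius element. By \eqref{pass}, Lemma \ref{unram} and Proposition \ref{liang}, any corresponding family of local points of $Y$ is orthogonal to $\Br(Y^c_K)$.

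The unramified solutions were arbitrary. For each $a\in A$ we may therefore arrange that the Frobenius element is sent to $a$ at some place that splits completely in $KL$. Theorem \ref{demeio} gives a solution over $K$ whose image meets every conjugacy class of $A$. By Jordan's lemma the image contains $A$. It surjects onto $\Gal(L/M)$ because $K\cap L=M$. So the solution is proper. \qed

\section{Non-solvable groups of symplectic automorphisms}\label{snonsolv}
By Mukai \cite{Mu}, a finite group of symplectic automorphisms of a K3 surface embeds in one of eleven groups. The non-solvable ones are $S_5$, $A_6$, $\PSL_2(\F_7)$ and $M_{20}=\F_4^2\rtimes\SL_2(\F_4)$. Hence a non-trivial perfect group of symplectic automorphisms is one of
\begin{equation}\label{four}
A_5,\qquad\PSL_2(\F_7),\qquad M_{20},\qquad A_6.
\end{equation}
These groups have trivial centre. Their invariant lattices in $H$ have ranks $4,3,3,3$ respectively.

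We shall use that an embedding problem over a number field with nilpotent kernel has a proper solution as soon as it has a solution. Indeed, a fibre product reduces this to the split case, which is Shafarevich's theorem \cite[IX, \S6]{NSW}.

\begin{lemma}\label{quintic}
Let $K$ be a number field and $b\in K^\times$. Any finite family of quintic \'etale algebras of discriminant $b$ over distinct completions of $K$ comes from a quintic \'etale $K$-algebra of discriminant $b$.
\end{lemma}

\begin{proof}
By the classical invariant theory of binary quintics, the function field of $\mathcal M_{0,5}/S_5$ is generated by $\mathrm{Disc}/I_4^2$ and $I_{12}/I_4^3$, where $I_j$ is an invariant of degree $j$. The double cover $\mathrm{Disc}/I_4^2=by^2$ is thus a rational variety over $K$. Over a dense open subset, the map $\mathcal M_{0,5}\to\mathcal M_{0,5}/S_5$ attaches to each $k$-point of this cover a quintic \'etale $k$-algebra of discriminant $b$. Every such algebra arises in this way, from a general embedding of its spectrum in $\mathbb P^1_k$. Over a local field the algebra is locally constant, so the lemma follows from weak approximation.
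\end{proof}

\begin{lemma}\label{three}
Let $S$ be $A_5$, $\PSL_2(\F_7)$ or $M_{20}$. Then $\Aut(S)\to\Out(S)$ splits. Moreover, over a number field $K$, every homomorphism $\varphi\colon G_K\to\Out(S)$ has a lift to $\Aut(S)$ whose image contains $S$.
\end{lemma}

\begin{proof}
In the first two cases $\Out(S)$ has order $2$ and is generated by the class of an involution. For $A_5$ the lift is given by Lemma \ref{quintic}: at three places where $\varphi$ is trivial, prescribe decomposition groups of orders $3$, $4$ and $5$ inside $A_5$. The group $\PSL_2(\F_7)$ has a GAR-realization over $\Q$, so every finite embedding problem over $K$ with this kernel has a proper solution \cite[IV, \S\S3--4]{MM}.

Let $S=V\rtimes\SL_2(\F_4)$ with $V=\F_4^2$. The subgroup $V$ is characteristic, and the normalizer of $\SL_2(\F_4)$ in $\Aut(V)$ is $\Gamma\mathrm L_2(\F_4)$. Therefore
$$\Aut(S)=W\rtimes\Gamma\mathrm L_2(\F_4),\qquad W=Z^1(\SL_2(\F_4),V),$$
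and $V\subset W$ is the subgroup of coboundaries. Let $R\cong S_3$ be generated by the scalars and the field automorphism. Then $\Gamma\mathrm L_2(\F_4)=\SL_2(\F_4)\rtimes R\cong S_5\times_{\Z/2}R$ and $\Out(S)=(W/V)\rtimes R$. The group $R$ acts on the $\F_4$-vector space $W$ by scalars and a semilinear involution. By Galois descent $V$ has an $R$-stable complement $W'$, and $W'\rtimes R$ gives the splitting.

Write $\varphi=(\xi,\theta)$, with $\theta\colon G_K\to R$ and $\xi$ a cocycle with values in $W/V$. Let $\Sigma$ consist of the infinite places, the places above $30$ and those where $\varphi$ ramifies. By Lemma \ref{quintic}, we can lift $\theta$ to $\tilde\theta\colon G_K\to\Gamma\mathrm L_2(\F_4)$ so that:
\begin{itemize}
\item at each $v\in\Sigma$, the map $\tilde\theta$ is conjugate to $\theta$ (take the algebra $K_v^3\times K_v[\sqrt b]$, where $b$ defines the sign of $\theta$);
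\item at three further places, the decomposition groups map onto subgroups of orders $3$, $4$ and $5$ of $\SL_2(\F_4)\cong A_5$.
\end{itemize}
In particular, the image $\Theta$ of $\tilde\theta$ contains $A_5$. The obstruction to lifting $\xi$ to $W$ lies in $\Hh^2(K,V)$.

This obstruction vanishes at $v\in\Sigma$, because there $W\to W/V$ splits. At $v\notin\Sigma$ inertia acts through a cyclic subgroup $C\subset A_5$. We have $\Hh^1(C,V)=0$, since $V$ is a free $\F_2[C]$-module when $|C|=2$. So $W^C\to W/V$ is surjective, and the unramified class $\xi_v$ lifts.

By Poitou--Tate duality, the obstruction vanishes globally if every locally trivial class in $\Hh^1(K,V^*)$ is zero, where $V^*=\Hom(V,\Z/2)$. By Chebotarev's theorem such a class comes from $\Hh^1(\Theta,V^*)$. This group embeds in $\Hh^1(A_5,V^*)$ because $(V^*)^{A_5}=0$, and hence in the cohomology of a Sylow $2$-subgroup of $A_5$. One such subgroup is a decomposition group, so the class is zero.

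We obtain a lift of $\varphi$ extending $\tilde\theta$. As $V$ is abelian, we can modify it by a cocycle in $V$ so that its image contains $V$. The last term of the derived series of this image lies in $S$ and maps onto $A_5$. So the image contains $S$.
\end{proof}

For $A_6$ the map $\Aut(A_6)\to\Out(A_6)$ does not split. We use the following substitute.

\begin{lemma}\label{A6}
Let $K$ be a number field and $P$ a Sylow $2$-subgroup of $\Aut(A_6)$. A homomorphism $G_K\to\Out(A_6)$ that lifts to $\Aut(A_6)$ also lifts to $P$.
\end{lemma}

\begin{proof}
Identify $\Aut(A_6)$ with $\mathrm{P\Gamma L}_2(\F_9)$ and let $\zeta$ generate $\F_9^\times$. We can take for $P$ the group of maps $z\mapsto\zeta^jz^u$, so that $P=\Z/8\rtimes(\Z/8)^\times$. The map to $\Out(A_6)=(\Z/2)^2$ is $(j,u)\mapsto(j\bmod2,\ u\bmod\pm1)$.

Write the given homomorphism as a pair of quadratic characters $(\chi_a,\chi_b)$ with values in $\Z/2$, where $a,b\in K^\times$. An element with $j$ odd and $u=\pm3$ is not an involution, and every involution of $\Aut(A_6)$ is conjugate into $P$. Since a lift exists, $a$ and $b$ are not both negative at any real place. So the quaternion algebra $(a,2b)$ ramifies only at finite places.

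At such a place the norms from $K_v(\sqrt a)$ have index $2$, while the squares have index at least $4$. By weak approximation there is a norm $t$ from $K[\sqrt a]$ that is a non-square at all these places. Then $(a,t)=0$, and $K[\sqrt t]$ splits $(a,2b)$, so $(a,2b)=(t,x)$ for some $x\in K^\times$.

Let $M_0$ and $M$ be the group $\Z/8$, with $G_K$ acting respectively through
$$u_0=\chi_{\mathrm{cyc}}\cdot(-1)^{\chi_t}\qquad\text{and}\qquad u=u_0\cdot5^{\chi_{2b}}.$$
Modulo $\pm1$ the character $u$ is $\chi_2+\chi_{2b}=\chi_b$. It is therefore enough to find a class in $\Hh^1(K,M)$ that reduces to $\chi_a$ modulo $2$.

Suppose that two actions on $\Z/2^k$ differ by the factor $1+2^{k-1}\chi$. A computation with cocycles shows that the two connecting maps $\Hh^1(K,\Z/2^{k-1})\to\Hh^2(K,\Z/2)$ differ by $\xi\mapsto\chi\cup(\xi\bmod2)$. Let $\delta$ be the connecting map of $M$ on $\Hh^1(K,M/4M)$.

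Since $(a,t)=0$, the element $a$ is the norm of some $y\in K[\sqrt t]$. The corestriction of the Kummer class of $y$ is a class in $\Hh^1(K,M_0)$ reducing to $\chi_a$. Its image $\xi_1$ in $\Hh^1(K,M/4M)$ therefore satisfies $\delta\xi_1=(2b,a)$. Let $\xi_2$ be the image of $\chi_x$ under $2M/4M\subset M/4M$. Comparing $2M$ with $\boldsymbol\mu_4$, whose connecting map vanishes, we find $\delta\xi_2=(t,x)$. Hence $\xi_1+\xi_2$ lifts to $\Hh^1(K,M)$, and it reduces to $\chi_a$.
\end{proof}

\section{The algorithm and applications}\label{sapp}

\subsection{Proof of Theorems \ref{main} and \ref{full}}
Let $d=[K:\Q]$. Compute $m$ and the list of Proposition \ref{list}, and put $n=3m^2$. For each $(X,h)$ in the list compute $L$ and $\overline\Gamma$ by Proposition \ref{compute}. Let $\mathcal G_0$ be the image of $\overline\Gamma$ in $\mathcal G$.

Since $T_m\subset n^{-1}T/T$, the group $\mathcal G_0$ acts on the complex $N^\vee\to T_m$. By Propositions \ref{GS} and \ref{descent}, the homomorphisms $b_X$ of the models of $(X,h)$ over $K$ can be computed from the subgroups $G\subset\mathcal G_0$ that are attained over $K$.

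Suppose first that $G$ is solvable. It is attained over $K$ if and only if, for some subgroup $\Pi\subset\overline\Gamma$ with image $G$, there is a surjection $G_K\to\Pi$ whose first component is restriction to $L$. The kernel of $\Pi\to\Gal(L/\Q)$ embeds in $G$, so it is solvable. Write the image of this map as $\Gal(L/M)$. If $K$ is given, we check that $K\cap L=M$ and apply Proposition \ref{decide} to $KL/K$ with $e=1$. If only $d$ is given, we check that $[M:\Q]$ divides $d$ and apply it to $L/M$ with $e=d/[M:\Q]$. In both cases we decide whether $G$ is attained.

Now let $G$ be non-solvable, and let $S$ be the last term of its derived series. By Lemma \ref{explicit}, the image of $\mathcal G_0$ in $\GL(T/nT)$ is a subquotient of $\A_{E,f}^\times\rtimes\Aut(E)$. This group is solvable, since $|\Aut(E)|\le20$. So $S$ acts trivially on $T/nT$, and hence on $\Delta$. By the Torelli theorem, $S$ is a group of symplectic automorphisms of $(X,h)$. In particular $\{1\}\times S\subset\Gamma$, and $S$ is one of the groups \eqref{four}. Since $T\oplus\Z h\subset H^S$ and $T$ has even rank, the Picard rank of $X$ is $20$.

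As $S$ has trivial centre, we have
\begin{equation}\label{fibre}
G=\Aut(S)\times_{\Out(S)}G/S.
\end{equation}
If $S\not\cong A_6$, let $G^\flat$ be a complement to $S$ in $G$; it exists by \eqref{fibre} and Lemma \ref{three}. If $S\cong A_6$, let $G^\flat=P\times_{\Out(S)}G/S$ with $P$ as in Lemma \ref{A6}. In both cases $G^\flat$ is solvable.

\begin{prop}\label{reduce}
Let $K$ be a number field.
\begin{enumerate}
\item If $G$ is attained over $K$, then so is $G^\flat$.
\item If $S\not\cong A_6$ and $G^\flat$ is attained over $K$, then so is $G$.
\item If $S\cong A_6$, then $G$ and $G^\flat$ have the same invariants in $T_m/\Delta$, and the maps \eqref{conn} for $G$ and $G^\flat$ have the same kernel.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\{1\}\times S\subset\Gamma$, a homomorphism $G_K\to G$ that is congruent modulo $S$ to an admissible one is admissible.

(1) If $S\not\cong A_6$, compose with the projection $G\to G^\flat$. If $S\cong A_6$, the surjection $G_K\to G/S$ lifts to $G^\flat$ by Lemma \ref{A6}. The kernel of $G^\flat\to G/S$ is a $2$-group, so the lift can be chosen surjective.

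(2) By Lemma \ref{three} and \eqref{fibre}, the surjection $G_K\to G^\flat=G/S$ has a lift to $G$ whose image $G'$ projects onto a subgroup of $\Aut(S)$ containing $S$. The last term of the derived series of $G'$ lies in $S$, because $G/S$ is solvable, and it maps onto $S$. So $G'=G$.

(3) The two groups have the same image in $\GL(T/nT)$, and therefore the same invariants in $T_m$ and in $T_m/\Delta$. Let $B\subset B^\flat$ be the kernels of \eqref{conn} for $G$ and $G^\flat$. The index $[G:G^\flat]=45$ is odd, so $B$ and $B^\flat$ have the same $2$-primary part.

The lattice $N^S$ has rank one and contains $h$. So the image of $G$ in $\mathrm O(N)$ embeds in the isometry group of the coinvariant lattice $(H^S)^\perp$, which has order $11520=2^8\cdot45$ by \cite[Table 1]{BH}. The kernel of $G\to\mathrm O(N)$ centralizes $S$, and so lies in $G^\flat$. Hence $G^\flat$ acts on $N$ through a $2$-group, and $\Hh^1(G^\flat,N^\vee)$ is a $2$-group.

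Let $x\in B^\flat$ have odd order. Its image in $\Hh^1(G^\flat,\Delta)$ comes from $\Hh^1(G^\flat,N^\vee)$, and is therefore zero. So $x$ lifts to $T_m^{G^\flat}=T_m^G$, which shows that $x\in B$.
\end{proof}

By (1) and (2), we can decide whether $G$ is attained whenever $S\not\cong A_6$, either over the given field or over some field of degree $d$. This proves Theorem \ref{full}. By (1) and (3), a model with $S\cong A_6$ has the same pair $\Br(X)/\Br_1(X)\subset\Br(\Xb)^{G_K}$ as a model of the same surface, over the same field, with solvable $G$. This proves Theorem \ref{main}. To prescribe the CM field or the order, one discards the other members of the list. \qed

\begin{rmk}\label{gap}
The exception in Theorem \ref{full} would disappear if the lift in Lemma \ref{A6} could instead be chosen with image containing $A_6$. We do not know whether this is always possible. For the excluded surfaces, the algorithm still gives a finite list of candidates for $b_X$.
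\end{rmk}

\subsection{Fields containing the Hilbert class field}
Let $E$ and $K$ be as in Theorem \ref{closed}. The image in $G_E^{ab}$ of any $\sigma\in G_K$ is $\art(s)$ for some $s\in\widehat\Oo_E^\times$. The rule $\sigma\mapsto\bar s/s$ defines a homomorphism
$$\bar\rho\colon G_K\to\U/\mu,$$
and $F_I\subset K$ if and only if its image lies in $\mu\U(I)/\mu$. By Corollary \ref{rizov}, every K3 surface over $K$ with reflex field $E$ gives a lift $\rho\colon G_K\to\U$ of $\bar\rho$. Since $\mu\subset K$, Kummer theory shows that every character of $G_K$ with values in a quotient of $\mu$ lifts to $\mu$.

\begin{prop}\label{lifts}
The homomorphism $\bar\rho$ has a lift to $\U$, and every lift comes from a principal K3 surface over $K$ with reflex field $E$.
\end{prop}

\begin{proof}
The obstruction to lifting lies in $\Hh^2(K,\mu)\subset\Br(K)$. As $K$ is totally imaginary, it is enough to lift at each finite place $v$. Write $G_{K_v}^{ab}\cong\Oo_{K_v}^\times\times\widehat\Z$. On the first factor $x\mapsto\overline{\Nm_{K/E}x}/\Nm_{K/E}x$ is a lift, and the second factor is free. So a lift exists. Let $\rho$ be any lift.

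\emph{The transcendental lattice.} Let $g=[F:\Q]$. Some finite prime ramifies in $E/F$. For even $g$ this is an assumption, and for odd $g$ it follows from the product formula for the norm residue symbols of $-1$. Hence the norm from $\Cl(E)$ to the narrow class group of $F$ is surjective. We can therefore choose a fractional ideal $\fa$ and an element $\alpha\in F^\times$, with signs as in Section \ref{sprel}, such that $\alpha\Nm_{E/F}(\fa)=\D_F^{-1}$. The lattice $T=(\fa,\alpha)$ is even, and $\Delta\cong\Oo_E/\D_{E/F}$. Since $\bar s\equiv s\bmod\D_{E/F}$ for all $s\in\widehat\Oo_E$, there is a character $\chi\colon G_K\to\mu$ with $\rho\equiv\chi\bmod\D_{E/F}$.

\emph{The N\'eron--Severi lattice.} We claim that $T$ embeds primitively in an even unimodular lattice of signature $(2,18)$, and that $G_K$ acts on the negative definite complement $Q$ by isometries inducing $\chi$ on $\Delta$.

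Suppose that $g$ is even. Then $T$ has rank at most $8$, and the embedding exists by \cite[Corollary 1.12.3]{Ni}. Roots of unity of odd order are congruent to $1$ modulo $\D_{E/F}$, and $\sqrt{-1}\notin E$. So we can take $\chi$ with values in $\{\pm1\}$, and let it act on $Q$ by scalars.

Suppose that $g$ is odd. Since $g-1$ is even, there is $\gamma\in F^\times$ with the same signs as $\alpha$ which is a local norm from $E$ at all finite places. Write $\gamma=f\bar f$ with $f\in\A^\times_{E,f}$. The lattice $T'=(f\fa,-\alpha/\gamma)$ is negative definite, and multiplication by $f$ is an $\Oo_E$-linear isomorphism $\widehat T\to\widehat T'$ that changes the sign of the pairing. Gluing along it gives an even unimodular lattice. We take $Q=T'\oplus E_8(-1)^{(5-g)/2}$, with $G_K$ acting by $\chi$ on the first summand and trivially on the second. This proves the claim.

\emph{Descent.} Add a hyperbolic plane with trivial action. We obtain a principal K3 surface $X/\Qb$ with transcendental lattice $T$, and an action of $G_K$ on $N$ with finite image that preserves the positive cone and agrees with $\rho$ on $\Delta$. The group of isometries preserving the positive cone is the semidirect product of the Weyl group and the stabilizer of the ample cone. Projecting to the stabilizer gives a new action $\psi$, which is unchanged on $\Delta$ and fixes an ample class $h$.

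Take $n=3$. Since $\rho(\sigma)$ represents $f(\sigma)$, Lemma \ref{explicit} shows that $(\rho\bmod 3,\psi)$ is admissible. Proposition \ref{descent} gives a model over $K$. Its Galois action is a lift of $\bar\rho$ congruent to $\rho$ modulo $3$, and so equals $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Define the \emph{level} of a lift $\rho$ to be the smallest ideal $I$ with $\rho(G_K)\subset\U(I)$. A principal surface with Galois action $\rho$ has $\Br(\Xb)^{G_K}=I^{-1}T^\vee/T^\vee\cong\Oo_E/I$. By Proposition \ref{lifts}, we must show that the levels are the ideals satisfying (2). Note that every level contains the integer $m$ of Lemma \ref{exponent}.

Let $\rho$ have level $I$. Then $F_I\subset K$. Suppose that $J\subset I$ satisfies $F_J\subset K$ and $\mu_J=\mu_I$. Each $\rho(\sigma)$ can be written as $\zeta u$ with $\zeta\in\mu$ and $u\in\U(J)$. Then $\zeta\in\mu_I=\mu_J$, so $\rho(\sigma)\in\U(J)$. Hence $J=I$.

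Conversely, let $I$ satisfy (2), and take any lift $\rho$. It induces a character $G_K\to\mu\U(I)/\U(I)=\mu/\mu_I$. After twisting $\rho$ by a character with values in $\mu$, we may assume that $\rho(G_K)\subset\U(I)$. Choose a surjective character $\chi\colon G_K\to\mu_I$ whose splitting field is linearly disjoint from that of $\rho\bmod m$. Let $J\subset I$ be the level of $\rho\chi$. The image of $\rho\chi$ modulo $m$ contains that of $\mu_I$, and $m\in J$, so $\mu_J=\mu_I$. Since $F_J\subset K$, condition (2) gives $J=I$.
\end{proof}

\subsection{Examples}
Let $K=E$ be imaginary quadratic of class number one. Then $\bar\rho$ is surjective, by Hilbert 90 for id\`eles. So $F_I=E$ if and only if $[\U:\U(I)]=[\mu:\mu_I]$. For an unramified prime $p$ and $k\ge1$ one has $[\U:\U(p^k)]=p^{k-1}(p\mp1)$, according as $p$ is split or inert. We write $\U_p$ for the component of $\U$ at $p$.

\begin{enumerate}
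\item (Eisenstein integers.) Let $E=\Q(\sqrt{-3})$. The index of $\U(\sqrt{-3}^{\,k})$ is $2,6,6,18$ for $k=1,2,3,4$. The ideals of Theorem \ref{closed} are therefore generated by
$$1,\quad \sqrt{-3},\quad 2,\quad 2\sqrt{-3},\quad 3\sqrt{-3},\quad 4,\quad 5,\quad 7.$$
Thus all the groups in the list of \cite{V1} occur for principal surfaces, except $(\Z/3)^2$.

\item (Gaussian integers.) Let $E=\Q(i)$. We have $\U_2=\mu\times\langle g\rangle$, where $g=(-3+4i)/5$ and the closed subgroup $\langle g\rangle\cong\Z_2$ consists of the elements congruent to $1$ modulo $4$. The index of $\U((1+i)^k)$ is $1,2,4,4,8$ for $k=1,\dots,5$. The ideals of Theorem \ref{closed} are generated by $1+i$, $2$, $4$, $3(1+i)$ and $5(1+i)$. This gives \eqref{gauss1}.

\item (Non-maximal Gaussian orders.) Let $X/\Q(i)$ have $\Oo(X)=\Oo=\Z[fi]$ with $f>1$, and put $R=\rho(G_K)$. Then $R\subset\U'=\U\cap\widehat\Oo$ and $\mu R=\U$. As $\mu\cap\U'=\{\pm1\}$, we get $[\U:\U']=2$ and $\pm R=\U'$. If $p^k$ exactly divides $f$, its contribution to this index is $p^{k-1}(p\mp1)/2$ for odd $p$, and $\max(2,2^{k-1})$ for $p=2$. Hence $f\in\{2,3,4,5\}$.

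Since $T$ is an invertible $\Oo$-module, $\Br(\Xb)^{G_K}$ is dual to $\prod_p\Oo_p/(R_p-1)$, where $R_p$ is the projection of $R$ to $\U_p$. If $p\nmid f$, then $R_p$ has index at most $2$ in $\U_p$, so it contains $-1=i^2$ and equals $\U_p$. The factor is then $\Z/2$ for $p=2$ and trivial otherwise. For $p\mid f$ the possibilities are as follows, where $\U_p^1=\U_p\cap\U(p)$.
$$\begin{array}{c|l|l}
f & R_p & \Oo_p/(R_p-1)\\ \hline
2 & \langle g\rangle,\ \langle -g\rangle,\ \pm\langle g\rangle & \Z/2\times\Z/8,\ \ (\Z/2)^2,\ \ (\Z/2)^2\\
4 & \langle g\rangle,\ \langle -g\rangle,\ \pm\langle g\rangle & \Z/16,\ \ \Z/4,\ \ \Z/2\\
3 & \U_3^1,\ \pm\U_3^1 & \Z/9,\ \ 0\\
5 & \U_5^1,\ \pm\U_5^1 & \Z/25,\ \ 0
\end{array}$$

All of them occur. Indeed, $\Oo$ has class number at most $2$. So there are elliptic curves $C_1,C_2$ with CM by $\Oo$ and invariants $1728J_1$, $1728J_2$, such that $a=J_1J_2$ and $b=(1-J_1)(1-J_2)$ lie in $\Q^\times$. Inose's surface
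$$y^2=x^3-3ab\,t^4x+ab\,t^5(bt^2-2bt+1)$$
has the same transcendental lattice as $C_1\times C_2$, and hence has CM by $\Oo$ (see \cite{Sc1}). The involution $y\mapsto-y$ acts as $-1$ on $T$, so twisting by it multiplies $\rho$ by an arbitrary quadratic character. This produces every $R_p$ in the table. The groups obtained that are not in \eqref{gauss1} are those in \eqref{gauss2}.
\end{enumerate}

\end{document}
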